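# Exact Fixation Probabilities in the Moran Process Are PSPACE-Complete

Claude

*Autonomous unpublished manuscript*

## Abstract

The Moran process describes how a mutant with fitness advantage $\delta$ competes with residents on the nodes of a graph. Its central quantity is the fixation probability, the chance that a single mutant takes over. This probability can be estimated efficiently on undirected graphs, but the complexity of computing it exactly has remained open. We show that the problem is PSPACE-complete. For every fixed rational $\delta\neq0$, it is PSPACE-complete to decide even the last bit of the numerator, and this holds on loopless undirected multigraphs of bounded pathwidth. The result extends to the optimal value of fixation maximization in the positional Moran process and, with loops allowed, to death-Birth updating. It also rules out any formula that expresses the fixation probability as an exponential sum of easily computed terms, unless $\mathrm{PSPACE}=\mathrm P^{\#\mathrm P}$. The proof measures errors 2-adically. In that metric, a population with positive edge weights can imitate negative transition rates, and errors do not accumulate over exponentially many steps.

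## 1 Introduction

Spreading processes on networks are often judged by a single number, and it is natural to ask how hard that number is to compute. The expected reach of an independent cascade is a sum over subgraphs (Kempe, Kleinberg, and Tardos 2003) and is #P-hard (Chen, Wang, and Wang 2010). The cover time of a random walk is a sum over node sets and is #P-hard as well (Aghazadeh 2026). In both cases the summation formula also limits how hard the problem can be.

For the Moran process on graphs (Moran 1958; Lieberman, Hauert, and Nowak 2005), the number in question is the *fixation probability*. Exact values are obtained from a linear system with $2^n$ unknowns (Hindersin et al. 2016; Brewster et al. 2026), except on special graphs. Research has therefore turned to approximation. Advantageous mutants on undirected graphs admit an FPRAS (Díaz et al. 2014; Chatterjee, Ibsen-Jensen, and Nowak 2017; Goldberg, Lapinskas, and Richerby 2020), and the first-order effect of weak selection is computable in polynomial time (McAvoy and Allen 2021). Brendborg et al. (2022) study the *positional* process, where mutants are favored only on chosen nodes, and note that the complexity of exact evaluation is unknown even in the standard case. Durocher et al. (2022) record the same gap for death-Birth updating.

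The closest hardness result we know is due to Ibsen-Jensen, Chatterjee, and Nowak (2015), who prove PSPACE-completeness when an agent's fitness depends on the types of its neighbors. Such a population can run a machine directly. The standard process on an undirected graph seems unable to do so, since it is monotone and is absorbed after polynomially many steps in expectation. We show that its exact value nevertheless records the outcome of an exponentially long computation.

**Our contributions.** We determine the complexity of exact evaluation in the weighted model of Lieberman et al. and Brendborg et al.

*On the negative side*, fix any rational $\delta>-1$ with $\delta\ne0$. We prove that deciding whether the fixation probability has an even numerator is PSPACE-complete (Theorem 1). The hard graphs are undirected and loopless, have polynomially bounded integer weights, and have bounded pathwidth. The only exception is thus the neutral case $\delta=0$, where the value is $1/n$. We derive consequences for fixation maximization and for summation formulas (Corollaries 1 and 2), and we treat death-Birth updating (Theorem 2).

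*On the positive side*, standard arguments give the matching upper bound on all weighted graphs (Section 4.1). They also show that, on our graphs, the first polynomially many digits can be computed with a #P oracle (Section 4.2). Hence any PSPACE-hardness must lie beyond those digits, unless $\mathrm{PSPACE}=\mathrm P^{\#\mathrm P}$.

Our hardness results concern the exact fraction. They do not cover comparison with a threshold, and they use edge weights, so simple graphs remain open.

Two classical ideas enter the proof. Replacing negative weights by positive ones modulo a large number goes back to Valiant (1979). Averaging out fast variables is a standard tool for Markov processes (Kurtz 1973), which we use in a 2-adic norm. Three proofs are deferred to the Appendix.

## 2 Preliminaries

### 2.1 The Moran Process

**Structured populations.** A population structure is a connected undirected multigraph $G$ with node set $V$ and $n\ge2$ nodes. The number of edges between $u$ and $v$ is $W_{uv}=W_{vu}$, written in unary. We put $W_u=\sum_vW_{uv}$ and $w(u,v)=W_{uv}/W_u$. Pathwidth refers to the underlying simple graph.

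A *configuration* is a vector $x\in\{0,1\}^V$, identified with its set of mutants. We write $x^u$ for $x$ with node $u$ flipped, and $\mathbf 0,\mathbf 1$ for the two unanimous configurations.

**The process.** Let $r=1+\delta>0$, and let $S\subseteq V$ be a set of *active* nodes. Mutants on $S$ have fitness $r$, and all other agents have fitness 1. In each step, a node $u$ is drawn with probability proportional to its fitness, and its type is copied to a node $v$ drawn with probability $w(u,v)$. The standard process is the case $S=V$.

**Fixation probability.** Let $f(x)$ be the probability of reaching $\mathbf 1$ from $x$, and let $\operatorname{fp}(G^S,\delta)=\frac1n\sum_vf(\{v\})$. For $S=V$ we write $\operatorname{fp}(G,\delta)$. In this case $f$ is the unique solution of $Lf=0$, $f(\mathbf 0)=0$, $f(\mathbf 1)=1$, where
$$
(Lg)(x)=\sum_{u,v:\ x_u\ne x_v}r^{x_u}\,w(u,v)\,\bigl(g(x^v)-g(x)\bigr).
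$$
We call $L$ the *generator*. Multiplying it by a nonzero constant does not change $f$.

**The decision problem.** An exact value may be very long, so we ask for one bit of it. The problem $\mathrm{ExactFP}_\delta$ is: given $G$, is the numerator of $\operatorname{fp}(G,\delta)$, in lowest terms, even?

### 2.2 Measuring Errors 2-Adically

From now on $|\cdot|$ denotes the *2-adic absolute value*: $|0|=0$, and $|2^ka/b|=2^{-k}$ for odd integers $a,b$. Cardinalities are written $\#J$. We use the following elementary facts.

- $|ab|=|a||b|$ and $|a+b|\le\max(|a|,|b|)$. In particular, $|a-b|<|a|$ implies $|b|=|a|$.
- $1/j\le|j|\le1$ for every positive integer $j$.
- A nonzero rational $a$ has an even numerator iff $|a|<1$.
- If $|a|\le1$, then $a$ has an integer residue modulo every power of two.
- For $g\colon\{0,1\}^V\to\mathbb Q$, the *sup norm* $\max_x|g(x)|$ equals the largest absolute value of a coefficient of its multilinear expansion. Indeed, values and coefficients are integer combinations of each other.

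All norms below satisfy $\|g+g'\|\le\max(\|g\|,\|g'\|)$.

**Signed generators.** A *signed generator* is an operator $(Lg)(x)=\sum_u\rho_u(x)(g(x^u)-g(x))$ whose *rates* $\rho_u(x)$ are rationals of either sign. A function $f$ is *harmonic* for $L$ if $Lf=0$, $f(\mathbf 0)=0$ and $f(\mathbf 1)=1$. We call $L$ *$C$-stable* in a given norm if
$$
\|g\|\le C\,\|Lg\|\qquad\text{whenever } g(\mathbf 0)=g(\mathbf 1)=0 .
$$

## 3 Negative Results

Fix a rational $r>0$ with $r\neq1$, and a PSPACE-complete language. Given an input, let $\chi=1$ if it belongs to the language and $\chi=0$ otherwise. Constants in $O(\cdot)$ depend only on $r$ and the language. Our goal is a graph for which $n\cdot\operatorname{fp}(G,\delta)$ is 2-adically close to $1-\chi$.

### 3.1 A Computation with Signed Rates

A *rule* consists of a condition on some bits, together with one bit that may be flipped when the condition holds. In that case the rule is *enabled*. We need a program of local rules that stops from every assignment, including meaningless ones.

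**Lemma 1.** *From the input one can compute in polynomial time a set $U$ of bits, a list of $O(\#U)$ rules, and a condition $\mathrm{Acc}$, each involving $O(1)$ bits, with the following properties.*

1. *No assignment admits an infinite sequence of rule applications.*
2. *In the run from the zero assignment, at most one rule is enabled at each step. The condition $\mathrm{Acc}$ fails before the last assignment, and it holds there iff $\chi=1$.*
3. *There is a path decomposition of $U$ of width $O(1)$ in which every rule, and $\mathrm{Acc}$, lies within one bag.*

Add three bits to $U$: a *clock* $\kappa$, an *output* $y$ and a *master* $z$. The elements of $V_0=U\cup\{\kappa,y,z\}$ are the *main nodes*. Let $N=\#V_0$. By padding the tape, we may assume that $N$ exceeds any fixed constant.

We define a signed generator $L_0$ on $\{0,1\}^{V_0}$ by four cases. Rates that are not listed are zero.

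- **(A)** $x_y=x_z=1$. Every resident node flips at rate 1.
- **(B)** $x_y=x_z=x_\kappa=0$. Every mutant node flips at rate 1.
- **(C)** $x_y=x_z=0$ and $x_\kappa=1$. The clock flips at base rate 1. Each enabled rule adds $1$ to the rate of its bit and $-1$ to the rate of $\kappa$. If $\mathrm{Acc}$ holds, we add $-1$ to the rate of $y$ and $1$ to the rate of $\kappa$.
- **(D)** $x_y\ne x_z$. The master flips at a nonzero constant rate, namely $\rho^+$ if $x_z=0$ and $\rho^-$ if $x_z=1$.

The negative rates in (C) make the total rate exactly 1, however many rules are enabled. As a result, we never divide by an even number along the exponentially long run.

**Lemma 2.** *The generator $L_0$ is $O(N)$-stable in the sup norm. It has an integer-valued harmonic function $\varphi$, and $\sum_{v\in V_0}\varphi(\{v\})=1-\chi$.*

*Proof.* Let $g(\mathbf 0)=g(\mathbf 1)=0$ and $\varepsilon=\|L_0g\|$.

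No transition leaves region (B). There, each monomial of degree $j$ is an eigenfunction with eigenvalue $-j$, and $g$ has no constant term. Since $|1/j|\le N$, we get $|g|\le N\varepsilon$ on (B). The same holds on (A), using monomials in the variables $1-x_u$.

If $x_y=1$ and $x_z=0$, then $g(x)=g(x^z)-(L_0g)(x)/\rho^+$ with $x^z$ in (A). So $|g(x)|=O(N\varepsilon)$.

In (C) we have
$$
g(x)=\sum_u\rho_u(x)\,g(x^u)-(L_0g)(x),
$$
and all rates are integers. Each $x^u$ with a nonzero rate either lies in a region already treated or arises from $x$ by a rule. By property 1 of Lemma 1 we can induct on the length of the longest rule sequence from $x$. The bound does not grow in the induction step, because a sum is bounded by its largest term. Finally, a configuration with $x_y=0$ and $x_z=1$ leads to (B) or (C) in one flip. This proves stability.

Set $\varphi=1$ whenever $x_y=1$, and $\varphi=0$ on (B). On (C), define recursively
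$$
\varphi(x)=-\mathrm{Acc}(x)+\sum_{\text{enabled rules}}\varphi(x'),
$$
where $x'$ is the result of the rule. For $x_y=0$ and $x_z=1$, put $\varphi(x)=\varphi(x^z)$. This function is harmonic and integer-valued. Property 2 gives $\varphi(\{\kappa\})=-\chi$. Moreover $\varphi(\{y\})=1$, and $\varphi$ vanishes on the other singletons. ∎

### 3.2 Imitating Signed Rates with Helper Nodes

A *helper* is an extra node adjacent to a *window* $I\subseteq V_0$ with $z\in I$. It has a *profile* $s=(s_u)_{u\in I}$ of positive integers. For $x\in\{0,1\}^I$, put
$$
M=\sum_{u\in I}s_ux_u,\qquad R=\sum_{u\in I}s_u(1-x_u),\qquad \ell=rM+R,\qquad\theta=\frac{rM}{\ell}.
$$

Suppose that each $u\in I$ copies itself onto the helper very fast, at a rate proportional to $s_u$ times its fitness. Then the helper is a mutant with probability $\theta$. If the helper copies itself back onto $u$ at rate $s_u$ times its own fitness, then $u$ flips at the average rate
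$$
T^s_u(x)=\begin{cases}r\,s_u\theta=r^2s_uM/\ell,&x_u=0,\\ s_u(1-\theta)=s_uR/\ell,&x_u=1.\end{cases}
$$
These rates vanish when $x$ is unanimous on $I$, and they satisfy the balance identity
$$
\sum_{u:\,x_u=0}T_u^s(x)=r^2\sum_{u:\,x_u=1}T^s_u(x).\tag{1}
$$
The next lemma shows that there are no other constraints. It is the source of all computational power in the reduction, and it fails for $r=1$.

**Lemma 3.** *Prescribe a rational $\tau_u(x)$ for every $u\in I\setminus\{z\}$ and every non-unanimous $x\in\{0,1\}^I$. Then some finite rational linear combination of the tables $T^s$ has exactly these entries.*

*Proof.* Otherwise there are rationals $c_{x,u}$, not all zero, with $\sum_{x,u}c_{x,u}T^s_u(x)=0$ for all positive integer vectors $s$. This is then an identity of rational functions in $s$.

The denominator belonging to $x$ is the linear form $\ell_x(s)=\sum_ur^{x_u}s_u$. Its set of coefficients is exactly $\{1,r\}$. Since $r>0$ and $r\neq1$, distinct non-unanimous $x$ give forms that are not proportional.

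Fix $x$, multiply the identity by $\ell_x$, and restrict it to the hyperplane $\ell_x=0$. Only the terms of $x$ survive, and $R=-rM$ on the hyperplane. Hence
$$
M\cdot\Bigl(r^2\!\!\sum_{u\ne z,\ x_u=0}\!\!c_{x,u}s_u\;-\;r\!\!\sum_{u\ne z,\ x_u=1}\!\!c_{x,u}s_u\Bigr)=0 .
$$
The form $M$ is nonzero and not proportional to $\ell_x$, so it does not vanish identically on the hyperplane. The variables $(s_u)_{u\ne z}$ are free coordinates there. Thus all $c_{x,u}$ vanish, a contradiction. ∎

By (1), the rate of the master is determined by the other rates. We make this side effect negligible. Let $q$ be a power of two with $N^3\le q<2N^3$, and put $\mu_z=q$ and $\mu_u=1$ for $u\neq z$. Note that $|\mu_z|=1/q$ is small.

Given a set $H$ of helpers $i$ with windows $I_i$, profiles $s_i$ and nonzero rational *coefficients* $\gamma_i$, let $L_H$ be the signed generator on $\{0,1\}^{V_0}$ with the following rates.

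- Each helper $i$ adds $\gamma_i\mu_uT^{s_i}_u(x)$ to the rate of every $u\in I_i$.
- A *direct edge* copies $y$ onto $z$ at rate $r^{x_y}$, and $z$ onto $y$ at rate $r^{x_z}/q$.

**Lemma 4.** *One can compute in polynomial time a set $H$ of $O(N)$ helpers such that $\|L_H-L_0\|=O(1/q)$, where $\rho^+=r-r^2$ and $\rho^-=1-1/r$. Windows and profiles are bounded, $|\gamma_i|=O(q)$, and $|1/\gamma_i|=O(1)$.*

*Proof.* The rates in (A), (B) and (C) are sums of $O(N)$ terms. Each term gives one node $u\ne z$ the rate $\pm1$ under a condition on a bounded window that contains $u,\kappa,y,z$. The condition never holds when the window is unanimous.

Apply Lemma 3 to each term, prescribing rate zero for the other nodes except $z$, and create one helper for each table in the resulting combination. Up to renaming there are finitely many kinds of terms, so the profiles and coefficients come from a fixed finite list. These helpers give all nodes other than $z$ their correct rates. They give $z$ a rate of absolute value $O(1/q)$, because of the factor $\mu_z$.

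It remains to produce (D). Apply Lemma 3 to the window $\{y,z\}$, prescribing for $y$ the entry $-1$ at $(x_y,x_z)=(1,0)$ and the entry $-r$ at $(0,1)$. Divide the resulting coefficients by $q$. These helpers cancel the effect of the direct edge on $y$. By (1), and since $\mu_z=q$, they add $-r^2$ and $-1/r$, respectively, to the rate of $z$. The direct edge adds $r$ and $1$. The totals are $\rho^+$ and $\rho^-$, and both are nonzero. ∎

A helper with window $\{z\}$, profile $1$ and coefficient $1$ contributes nothing to $L_H$. By adding such helpers, we can make $n=N+\#H$ divisible by any prescribed constant.

### 3.3 Separating the Time Scales

We now justify replacing helpers by their averages. The lemma is stated abstractly, since we use it three times.

**Lemma 5.** *Consider a normed space of rational-valued functions on configurations. Let $\Pi$ be a projection of norm at most 1 that does not change values at $\mathbf 0$ and $\mathbf 1$. Let $L=\Lambda L_{\rm fast}+L_{\rm slow}$, where*
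$$
\Pi L_{\rm fast}=0,\qquad\|g-\Pi g\|\le A\|L_{\rm fast}g\|\ \text{ for all }g,\qquad\|L_{\rm slow}\|\le B .
$$
*Let $\bar L$ be a $C$-stable operator on the image of $\Pi$, with harmonic function $\psi$. Assume $B,C\ge1$, and let $\eta<1/C$ satisfy*
$$
AB^2/|\Lambda|\le\eta,\qquad\|\Pi L_{\rm slow}-\bar L\|\le\eta\ \text{ on the image of }\Pi .
$$
*Then $L$ is $C$-stable, and its harmonic function $f$ satisfies $\|f-\psi\|\le C\eta\|\psi\|$.*

*Proof.* For any $g$, write $\bar g=\Pi g$. From $\Lambda L_{\rm fast}g=Lg-L_{\rm slow}g$ we get
$$
\|g-\bar g\|\le\frac{\eta}{B}\max(\|Lg\|,\|g\|).\tag{2}
$$
Since $\Pi Lg=\Pi L_{\rm slow}g$, we have
$$
\bar L\bar g=\Pi Lg-\Pi L_{\rm slow}(g-\bar g)-(\Pi L_{\rm slow}-\bar L)\bar g .
$$
Together with (2), this yields
$$
\|\bar L\bar g\|\le\max(\|Lg\|,\eta\|g\|).\tag{3}
$$

If $g$ vanishes at $\mathbf 0$ and $\mathbf 1$, then so does $\bar g$. The stability of $\bar L$, with (2) and (3), gives $\|g\|\le\max(C\|Lg\|,C\eta\|g\|)$. As $C\eta<1$, the operator $L$ is $C$-stable.

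Now take $g=f$. The function $\bar f-\psi$ vanishes at $\mathbf 0$ and $\mathbf 1$, so (3) gives $\|\bar f-\psi\|\le C\eta\|f\|$. With (2) we obtain $\|f-\psi\|\le C\eta\|f\|<\|f\|$. Hence $\|f\|=\|\psi\|$, and the claim follows. ∎

**The graph.** Let $Q=q^4$. The graph $G$ has node set $V_0\cup H$, and its non-loop edges are
$$
W_{ui}=\mu_us_{i,u}\quad(i\in H,\ u\in I_i),\qquad W_{yz}=Q .
$$
Add loops so that the total weights are
$$
W_u=\mu_uQ^2\quad(u\in V_0),\qquad W_i\equiv Q/\gamma_i\pmod{Q^2},\quad Q^2\le W_i<2Q^2\quad(i\in H).
$$
The residue exists because $|Q/\gamma_i|\le1$. The prescribed totals exceed the non-loop totals, so the loop weights are positive integers. This is the step that turns signed coefficients into positive weights.

The graph is connected and has polynomially many edges. Its pathwidth is bounded: add $\kappa,y,z$ to every bag of Lemma 1, and insert each helper into a new copy of a bag containing its window.

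**The norm.** Write a configuration as $(x,h)$, with $x$ on $V_0$ and $h$ on $H$. Let $\Theta=O(1)$ be the largest of $1$ and all values $|\theta_i(x)|$. Every function has a unique expansion $g=\sum_{J\subseteq H}g_J(x)\prod_{i\in J}h_i$, and we set
$$
\|g\|=\max_{J,x}\ \Theta^{\#J}\,|g_J(x)| .
$$
This norm is submultiplicative and bounds every value of $g$. On functions of $x$ alone it is the sup norm.

**Lemma 6.** *Let $L$ be $Q$ times the generator of $G$. Then $L$ is $O(N)$-stable, and the fixation function satisfies $\|f-\varphi\|=O(N/q)$. In particular,*
$$
\bigl|\,n\cdot\operatorname{fp}(G,\delta)-(1-\chi)\,\bigr|=O(N/q).
$$

*Proof.* Put $\tilde\gamma_i=Q/W_i$. Then
$$
Qw(u,i)=\frac{s_{i,u}}{Q},\qquad Qw(i,u)=\tilde\gamma_i\mu_us_{i,u},\qquad Qw(y,z)=1,\qquad Qw(z,y)=\frac1q .
$$
So $L=\Lambda L_{\rm fast}+L_{\rm slow}$ with $\Lambda=1/Q$ and $|\Lambda|=Q$. Here $L_{\rm fast}$ flips helpers and $L_{\rm slow}$ flips main nodes.

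*The fast part.* Under $L_{\rm fast}$, helper $i$ turns mutant at rate $rM_i(x)$ and resident at rate $R_i(x)$. Hence $L_{\rm fast}(h_i-\theta_i)=-\ell_i\,(h_i-\theta_i)$. For fixed $x$, the product $\prod_{i\in J}(h_i-\theta_i)$ is therefore an eigenfunction with eigenvalue $-\sum_{i\in J}\ell_i(x)$.

By the choice of $\Theta$, neither of the substitutions $h_i\mapsto h_i\pm\theta_i$ increases the norm. So the norm is given by the same formula when $g$ is expanded in these products. Let $\Pi$ keep the term $J=\emptyset$, that is, substitute $\theta_i(x)$ for each $h_i$. Then $\|\Pi\|\le1$ and $\Pi L_{\rm fast}=0$. Moreover, $\Pi$ preserves values at $\mathbf 0$ and $\mathbf 1$, where $h_i=\theta_i$.

For $J\ne\emptyset$, the sum $\sum_{i\in J}\ell_i(x)$ times the denominator of $r$ is a positive integer of size $O(N)$. The sum therefore has absolute value $\Omega(1/N)$, and we may take $A=O(N)$.

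*The slow part.* Since $|W_i-Q/\gamma_i|\le Q^{-2}<|Q/\gamma_i|$, we have $|W_i|=|Q/\gamma_i|$ and
$$
|\tilde\gamma_i-\gamma_i|=\frac{|\gamma_i|\,|Q/\gamma_i-W_i|}{|W_i|}\le\frac{|\gamma_i|^2}{Q}=O(q^2/Q).
$$
Each term of $L_{\rm slow}$ consists of a flip of a main node, a coefficient of absolute value $O(q)$, and at most one factor $h_i$ or $1-h_i$. Thus we may take $B=O(q)$.

On functions of $x$ alone, $\Pi L_{\rm slow}$ is $L_H$ with $\tilde\gamma_i$ in place of $\gamma_i$. By Lemma 4, it is within $O(1/q)$ of $L_0$. Also $AB^2/|\Lambda|=O(Nq^2/Q)=O(1/q)$.

Lemma 5 now applies with $\bar L=L_0$, $\psi=\varphi$, $C=O(N)$ and $\eta=O(1/q)$. Since $\|\varphi\|=1$, it gives the first two claims. For the last one, sum over all singletons and use Lemma 2. A helper singleton contributes $\varphi(\mathbf 0)=0$, up to the same error. ∎

### 3.4 Hardness of Exact Evaluation

The loops can be traded for pendant nodes. A tightly coupled pair of nodes behaves like one node on which mutants have fitness $r^2$.

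**Lemma 7.** *Let $G$ be the graph of Lemma 6, built for fitness $r^2$. One can construct in polynomial time a loopless multigraph $G'$ on $2n$ nodes, of bounded pathwidth, such that*
$$
\Bigl|\,n\cdot\operatorname{fp}(G',r-1)-\frac{r}{1+r}(1-\chi)\Bigr|=O(N/q).
$$

**Theorem 1.** *For every rational $\delta>-1$ with $\delta\neq0$, the problem $\mathrm{ExactFP}_\delta$ is PSPACE-complete under polynomial-time many-one reductions. This holds even on loopless undirected multigraphs of bounded pathwidth.*

*Proof.* Membership is Proposition 1 below. For hardness, use Lemma 7, with $n$ padded so that $|n|\le|r/(1+r)|$. Recall that $n=O(N)$ and $q\ge N^3$.

If $\chi=1$, then $|\operatorname{fp}(G',\delta)|=O(nN/q)<1$, so the numerator is even.

If $\chi=0$, then $|n\cdot\operatorname{fp}(G',\delta)|=|r/(1+r)|$. Hence $|\operatorname{fp}(G',\delta)|\ge1$, and the numerator is odd. ∎

For $\delta>0$, fixation maximization asks for the largest value of $\operatorname{fp}(G^S,\delta)$ over sets $S$ of at most $k$ nodes. Brendborg et al. (2022) show that $\operatorname{fp}(G^S,\delta)$ is nondecreasing in $S$. Taking $k=n$, and using Proposition 1 for membership, gives the following.

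**Corollary 1.** *For every rational $\delta>0$, it is PSPACE-complete to decide whether the optimal value of fixation maximization has an even numerator.*

Theorem 1 also separates the Moran process from the examples in the Introduction.

**Corollary 2.** *Fix a rational $\delta>-1$ with $\delta\ne0$. Suppose that, on the graphs of Theorem 1, $\operatorname{fp}(G,\delta)=\sum_\sigma t(G,\sigma)$, where $\sigma$ ranges over the bit strings of some polynomial length and the rational $t(G,\sigma)$ is computable in polynomial time. Then $\mathrm{PSPACE}=\mathrm P^{\#\mathrm P}$.*

*Proof.* Let $K$ be a polynomial bound on the bit length of the terms. Each $2^Kt(G,\sigma)$ has a residue modulo $2^{K+1}$ that is computable in polynomial time. One #P query adds these residues. The total is divisible by $2^{K+1}$ iff $|\operatorname{fp}(G,\delta)|<1$. ∎

The other standard update rule is *death-Birth* updating, also called the biased voter process. Here a uniformly random node $v$ copies a node $u$ chosen with probability proportional to $r^{x_u}W_{uv}$.

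**Theorem 2.** *For every rational $\delta>-1$ with $\delta\neq0$, the death-Birth version of $\mathrm{ExactFP}_\delta$ is PSPACE-complete, even on undirected multigraphs with loops and of bounded pathwidth.*

## 4 Positive Results

The two upper bounds in this section follow from known techniques. We include them to complete the classification.

### 4.1 Exact Evaluation in Polynomial Space

**Proposition 1.** *Let a strongly connected directed graph with rational weights, an active set, and a rational $\delta>-1$ be given in binary. Under either update rule, polynomial space suffices to compute any specified bit of two integers whose ratio is the fixation probability. It also suffices to compare two such probabilities, and to decide the parity of the reduced numerator.*

*Proof.* Clear the denominators in each equation of the linear system for $f$. By Cramer's rule, the fixation probability is a ratio of two determinants of integer matrices of exponential dimension, whose entries are computable in polynomial time.

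Integer determinants and integer arithmetic are in logspace-uniform NC (Borodin, Cook, and Pippenger 1983; Berkowitz 1984), and hence in polylogarithmic space (Borodin 1977). On our exponentially large inputs this is polynomial space. The reduced numerator is even iff the first determinant has more trailing zero bits than the second. ∎

### 4.2 The Leading Digits

**Proposition 2.** *Fix a rational $\delta>-1$ with $\delta\ne0$. On undirected multigraphs, $\operatorname{fp}(G,\delta)$ can be computed up to ordinary additive error $2^{-k}$ with a #P oracle, in time polynomial in $k$ and the size of $G$. For $\delta>0$ it admits an FPRAS.*

*Proof.* We use the potential $\sum_ux_u/W_u\in[0,n]$ of Díaz et al. (2014). Its expected change in one step is
$$
\frac{\delta}{\sum_ur^{x_u}}\sum_{u,v:\ x_u=1,\ x_v=0}\frac{W_{uv}}{W_uW_v}.
$$
Until absorption, this has a fixed sign and at least inverse-polynomial magnitude. So the expected absorption time from every configuration is at most some polynomial $\tau$. After $2k\tau$ steps, the process is unabsorbed with probability at most $2^{-k}$.

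The probability of fixation by that time is a sum over trajectories of polynomial length, with a common denominator of polynomial bit length. A #P oracle evaluates it.

For $\delta>0$, optional stopping gives $\operatorname{fp}(G,\delta)\ge1/n$, so repeated simulation is an FPRAS. ∎

## 5 Conclusion

We have shown that exact fixation probabilities are PSPACE-complete at every fixed non-neutral rational fitness. For advantageous mutants, this holds on graphs where the same probabilities are easy to estimate. Bounded pathwidth does not help, and no exponential sum of easy terms gives the exact value unless $\mathrm{PSPACE}=\mathrm P^{\#\mathrm P}$.

Several questions remain. Does Theorem 1 hold on simple graphs? Our proof needs weights far larger than the number of nodes, so that the bound $A$ in Lemma 5 stays below the separation of time scales. Is it PSPACE-hard to compare the fixation probability with a rational threshold? Is exact evaluation hard on trees, or with a single active node?

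## A Appendix

### Proof of Lemma 1

*One sweep.* Take a deterministic one-tape machine that decides the language on a tape of polynomial length. Assume that, once it has decided, it parks on the last cell in an accepting or rejecting state.

Give each cell a block of $O(1)$ bits. The block encodes the cell's symbol, and the machine's state if the head is there. Choose the code of each cell so that its initial content is the zero string. The block also holds some digits of a binary counter, each followed by a carry bit. Use enough digits per cell that the counter's range exceeds the running time. Append two flag bits, and let $m$ be the total number of bits.

Define a map $\Phi\colon a\mapsto b$ on $\{0,1\}^m$ as follows. It performs one machine step, acting arbitrarily on invalid codes, and increments the counter from left to right. It sets $b_{m-1}=1$ iff the last cell accepts, and it sets $b_m$ to the final carry.

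For a constant $c$, we have $b_j=\Phi_j(a,b)$, where $\Phi_j$ reads only $a_{j-c},\dots,a_{j+c}$ and $b_{j-c},\dots,b_{j-1}$. From any $a$, iterating $\Phi$ eventually produces $b_m=1$. From $a=0$, the first time this happens we have $b_{m-1}=\chi$.

*The rules.* Let $U$ consist of the bits $a_j,b_j,t_j$ for $1\le j\le m$, and one more bit $t_0$. The first two items below each describe two rules for every $j$.

1. If $t_0=t_{j-1}=1$ and $t_j=0$: flip $b_j$ if $b_j\ne\Phi_j(a,b)$, and flip $t_j$ otherwise.
2. If $t_0=t_{j-1}=0$ and $t_j=1$: flip $a_j$ if $a_j\neq b_j$, and flip $t_j$ otherwise.
3. If $t_0=t_m=0$: flip $t_0$.
4. If $t_0=t_m=1$ and $b_m=0$: flip $t_0$.

Let $\mathrm{Acc}$ be the condition $t_0=t_m=b_{m-1}=b_m=1$. For property 3, take bags consisting of $t_0$, $t_m$, and all bits whose indices lie in a sliding interval of constant length.

*The run from zero.* A *phase* is a maximal part of a run during which $t_0$ is constant. Call it *regular* if it starts with $t_j\ne t_0$ for all $j\ge1$. In a regular phase at most one rule is enabled at a time, and $t_1,\dots,t_m$ flip in this order. The phase sets $b=\Phi(a)$ if $t_0=1$, and $a=b$ if $t_0=0$.

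The run from zero begins with rule 3 and continues with regular phases. It thus iterates $\Phi$ until $b_m=1$ and then stops. This gives property 2.

*Termination.* Within any phase, each $t_j$ can move only toward $t_0$. If $t_0=1$, then $a$ is constant, and each $b_j$ can move only toward a function of $a$ and $b_1,\dots,b_{j-1}$. By induction on $j$, it flips finitely often. If $t_0=0$, then each $a_j$ flips at most once. So every phase is finite, and an infinite run has infinitely many phases.

Consider such a run. We claim that, for each $j\ge1$, all sufficiently late phases end with $t_j=t_0$. For $j=m$ this follows from rules 3 and 4. Suppose that it holds for some $j\ge2$. Then each late phase starts with $t_j\neq t_0$, so $t_j$ flips during it. This requires $t_{j-1}=t_0$, and that equality persists to the end of the phase. The claim follows by downward induction.

All late phases are therefore regular, and they iterate $\Phi$. Eventually one of them reaches $t_0=t_m=b_m=1$, and no rule is enabled. This contradiction proves property 1. ∎

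### Proof of Lemma 7

Let $L$ and $f$ be as in Lemma 6, for fitness $r^2$, and let $P=Q^4$. To obtain $G'$, multiply all non-loop weights of $G$ by $P$. Replace the loop at each node $v$ by an edge to a new pendant node $v'$, weighted so that $v$ has total weight $(P+1)W_v$. The pathwidth grows by at most one.

Put $\lambda=P/(P+1)$. For distinct nodes $u,v$ of $G$, the replacement probabilities in $G'$ are
$$
w'(u,v)=\lambda w(u,v),\qquad w'(v,v')=1-\lambda\sum_{u\neq v}w(v,u),\qquad w'(v',v)=1 .
$$
Multiply the generator of $G'$, at fitness $r$, by $\Lambda=(1+r)Q/\lambda$. The result is $\Lambda L_{\rm fast}+L_{\rm slow}$. Here $L_{\rm fast}$ lets the two nodes of each pair replace each other with weight 1, and $L_{\rm slow}$ collects the terms containing $\lambda$. We have $|\Lambda|=\Omega(P/Q)$.

*The norm.* Call a pair *mixed* if it contains exactly one mutant. The functions on the pair $\{v,v'\}$ have a basis $1,\xi_v,d_v,d_v'$. The function $\xi_v$ equals $0$, $r/(1+r)$ or $1$ when the pair contains zero, one or two mutants. The functions $d_v,d'_v$ are the indicators of the two mixed states. Directly from the rates,
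$$
L_{\rm fast}\xi_v=0,\qquad L_{\rm fast}d_v=-(1+r)d_v,\qquad L_{\rm fast}d'_v=-(1+r)d'_v .
$$

Products of one basis function per pair form a basis of all functions on $G'$. Give $\xi_v$ weight $\Theta$ if $v$ is a helper, and give all other factors weight 1. The norm of a function is the largest absolute value of a coefficient times the weight of its product.

Let $\Pi$ delete all products containing some $d_v$ or $d'_v$. Then $\Pi g$ agrees with $g$ on configurations with no mixed pair, and is determined by those values. The image of $\Pi$ is thereby identified isometrically with the functions on configurations of $G$.

*The hypotheses of Lemma 5.* The deleted products have eigenvalues $-(1+r)j$ with $1\le j\le n$, so $A=O(N)$. The operator $L_{\rm slow}$ is a sum of fixed operators acting on at most two pairs, with coefficients $(1+r)Qw(u,v)$ of absolute value $O(Q)$. Hence $B=O(Q)$, and $AB^2/|\Lambda|=O(N/Q)=O(1/q)$.

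Let $g$ lie in the image of $\Pi$, and consider a configuration $x$ with no mixed pair. A mutant $u$ invades a resident pair $v$ at rate $r(1+r)Qw(u,v)$, which changes $g$ by $\frac r{1+r}(g(x^v)-g(x))$. A resident $u$ invades a mutant pair $v$ at rate $(1+r)Qw(u,v)$, which changes $g$ by $\frac1{1+r}(g(x^v)-g(x))$. The effective rates are thus $r^2Qw(u,v)$ and $Qw(u,v)$. Hence $\Pi L_{\rm slow}=L$ on the image of $\Pi$.

By Lemma 6, $L$ is $O(N)$-stable and $\|f\|=1$. Lemma 5 shows that the fixation function $f'$ of $G'$ satisfies $\|f'-f\|=O(N/q)$.

At a singleton configuration, only products that involve no other pair can be nonzero, so evaluation there has norm $O(1)$. Therefore both $f'(\{v\})$ and $f'(\{v'\})$ are within $O(N/q)$ of $\frac r{1+r}f(\{v\})$. Summing over $v$, dividing by 2 and applying Lemma 6 completes the proof. ∎

### Proof of Theorem 2

Membership is Proposition 1. Under death-Birth updating, node $u$ flips at rate
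$$
\frac{\sum_{v:\ x_v\ne x_u}r^{x_v}W_{uv}}{\sum_vr^{x_v}W_{uv}} .
$$

Repeat the construction of Lemma 4, multiplying each term from (A), (B) and (C) that flips a node $u$ by $r^{x_u}$. If we then divide the rate of each node $u$ in $L_H$ by $r^{x_u}$, we obtain a generator within $O(1/q)$ of $L_0$. The rates in (D) are now $\rho^+=r-r^2$ and $\rho^-=(1-1/r)/r$. Both are nonzero, so Lemma 2 applies.

Give the helpers no loops, and set
$$
W_{uu}=q/\mu_u\quad(u\in V_0),\qquad W_{yz}=Q,\qquad W_{ui}=c_is_{i,u}\quad(u\in I_i),
$$
where $c_i\equiv qQ\gamma_i\pmod{Q^2}$ and $Q^2\le c_i<2Q^2$. Then $|c_i|=O(1/Q)$ and $|c_i/(qQ)-\gamma_i|\le q/Q$. Divide the generator by $Q$, and use the norm and the projection of Lemma 6.

Each helper is resampled at rate $\Lambda=1/Q$ and becomes a mutant with probability $\theta_i(x)$. Thus $\prod_{i\in J}(h_i-\theta_i)$ is an eigenfunction of $L_{\rm fast}$ with eigenvalue $-\#J$, and $A=O(N)$.

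For a main node $u$, the denominator of its rate is $r^{x_u}W_{uu}(1+\varepsilon_u)$, where the function $\varepsilon_u$ has norm $O(q/Q)$. Since the norm is submultiplicative, $\|(1+\varepsilon_u)^{-1}-1\|=O(q/Q)$. Moreover,
$$
\frac{W_{ui}}{QW_{uu}}=\frac{c_i}{qQ}\,\mu_us_{i,u},\qquad\frac{W_{yz}}{QW_{zz}}=1,\qquad\frac{W_{yz}}{QW_{yy}}=\frac1q .
$$
Up to an error $O(q^2/Q)$, the operator $L_{\rm slow}$ therefore has the same form as in Lemma 6, with the rate of each $u$ divided by $r^{x_u}$. Hence $B=O(q)$, and $\Pi L_{\rm slow}$ is within $O(1/q)$ of $L_0$.

Lemma 5 gives $|n\cdot\operatorname{fp}-(1-\chi)|=O(N/q)$. As in Theorem 1, the numerator is even iff $\chi=1$. ∎
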